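\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\dens{\operatorname{dens}}
\def\meas{\operatorname{meas}}
\def\dist{\operatorname{dist}}
\def\C{\mathbb C}
\def\Hyp{\mathcal H}
\def\M{\mathcal M}

\begin{document}
\title{Summable exponential maps are density points of hyperbolicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider exponential maps for which the reciprocals of the derivatives along the singular orbit are summable. The singular value may be recurrent, and nothing is assumed about the post-singular set. We prove that these parameters form a null set, and that each of them is a Lebesgue density point of the hyperbolic parameters. This applies to all non-recurrent and all Collet--Eckmann parameters.
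\end{abstract}

\section{Introduction and main results}

This paper concerns the parameter space of the maps
$$f_\lambda(z)=\lambda e^z,\qquad \lambda\in\C\setminus\{0\}.$$
A parameter is \emph{hyperbolic} if $f_\lambda$ has an attracting cycle, and we write $\Hyp$ for the open set of such parameters. Hubbard suggested that $\Hyp$ should have full Lebesgue measure; see \cite{Do,Qiu}. This would imply both that hyperbolicity is dense and that the bifurcation locus has zero area.

Aspenberg and Cui \cite{AC} proved that the \emph{non-recurrent} parameters, those for which the singular value $0$ lies in the Julia set and $0\notin\omega(0)$, form a null set. Here we allow recurrence. A parameter $\lambda$ is \emph{summable} if
$$\sum_{n=0}^\infty\frac1{|Df_\lambda^n(0)|}<\infty .$$

\begin{theorem}\label{thm1}
The summable parameters form a set of Lebesgue measure zero.
\end{theorem}

Let us compare this with earlier results.

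\begin{remark}~
\begin{itemize}
\item Non-recurrent parameters are summable, by a theorem of Benini \cite{Be}; see \cite[Lemma 2.2]{AC}. Hence Theorem \ref{thm1} contains the main theorem of \cite{AC}, and Bade\'nska's theorem \cite{Bad} on bounded post-singular sets. Those proofs rest on uniform expansion on the post-singular set, which fails as soon as $0$ is recurrent.
\item Collet--Eckmann parameters, for which $|Df_\lambda^n(0)|$ grows at least exponentially, are summable. So they form a null set, with no assumption on the speed of recurrence.
\item Levin, Przytycki and Shen \cite{LPS} showed that $\liminf\frac1n\log|Df^n_\lambda(0)|\ge0$ for every $\lambda\notin\Hyp$. Thus almost every exponential map either is hyperbolic or has lower Lyapunov exponent exactly $0$ at the singular value.
\end{itemize}
\end{remark}

Our second result describes the parameter plane near \emph{every} summable parameter.

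\begin{theorem}\label{thm2}
Let $\lambda_0$ be summable. Then
$$\lim_{r\to0}\frac{\meas(\Hyp\cap D(\lambda_0,r))}{\meas D(\lambda_0,r)}=1 .$$
\end{theorem}

This was proved for $\lambda_0=1$ by Wang and Zhang \cite{WZ}, and for post-singularly bounded (Misiurewicz) parameters by Dobbs \cite{Do}. For non-recurrent parameters, \cite[Theorem 2]{AC} gives approximation by hyperbolic ones, and the density statement is proposed in \cite[Remark 3]{AC}. Theorem \ref{thm2} confirms it, in particular for all escaping parameters.

It also follows that every summable map is structurally unstable. Instability under conditions of summability type was studied by Makienko and Sienra \cite{MS} and by Urba\'nski and Zdunik \cite{UZ}. As far as we know, it had been obtained only under further hypotheses on the singular orbit.

\begin{remark}
For interval maps, Gao and Shen \cite{GS} showed that a summable parameter in a generic family is a density point of Collet--Eckmann parameters. Theorem \ref{thm2} gives the opposite conclusion for exponential maps under the corresponding hypothesis.
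\end{remark}

\begin{remark}
We do not prove that $\Hyp$ has full measure. By Theorem \ref{thm1}, what remains of that problem is the set of non-hyperbolic parameters with $\sum|Df_\lambda^n(0)|^{-1}=\infty$. Our estimates do not apply there.
\end{remark}

Both theorems are proved by finding disks of hyperbolic parameters at many scales. As in \cite{WZ,Do,AC}, an attracting cycle is created by sending the singular orbit far to the left. The main point is to treat close returns to $0$. A return which is deep compared with the derivative produces a large hyperbolic disk nearby. If there are few such returns, then the derivative keeps growing.

\section{Preliminaries}

This section contains estimates in the dynamical plane and one lemma from measure theory. We write $D(a,r)$ for a Euclidean disk and $\dens(A,B)=\meas(A\cap B)/\meas B$. The letter $C$ denotes positive constants which may change from line to line. When $\lambda$ is understood, we put
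$$f=f_\lambda,\qquad \xi_n=f^n(0),\qquad \Delta_n=Df^n(0)=\xi_1\cdots\xi_n,\qquad d_n=|\Delta_n|,$$
and
$$\nu_n(\delta)=\sum\{1/d_j:\ 1\le j\le n,\ |\xi_j|\le\delta\}.$$
If $\lambda$ is summable, then $\nu_\infty(\delta)\to0$ as $\delta\to0$, because $\xi_j\ne0$ for $j\geq1$. Note that $f_{\lambda e^t}(z)=f_\lambda(z+t)$. Note also that $\lambda\in\Hyp$ whenever an iterate of $f_\lambda$ maps some disk $D(0,s)$ into $D(0,s/2)$.

An \emph{orbit} is a sequence $(w_0,\dots,w_n)$ with $w_{k+1}=f(w_k)$. The disk $D(w_n,R)$ \emph{pulls back} along it if there is a holomorphic $g$ on this disk with $f^n\circ g=\mathrm{id}$ and $g(w_n)=w_0$. For $k<n$ the univalent map $f^{k+1}\circ g$ then omits $0$. Koebe's one-quarter theorem gives
\begin{equation}\label{koebe}
|Df^n(w_0)|\ge\frac R4|Df^k(w_0)|\qquad(0\le k<n).
\end{equation}

The first lemma is a form of Przytycki's shrinking neighborhoods \cite{Pr}. They were used under summability conditions for rational maps in \cite{GrS,RL}.

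\begin{lemma}\label{shrink}
Let $(w_0,\dots,w_n)$ be an orbit, $R>0$, and $I=\{0\le i<n:|\xi_i-w_n|<2R\}$. If
$$8R\sum_{i\in I}\frac1{d_i|w_{n-i}|}\le1,$$
then $D(w_n,R)$ pulls back along the orbit.
\end{lemma}

\begin{proof}
Put $r_0=2R$. Suppose that the branch $g_i$ of $f^{-i}$ sending $w_n$ to $w_{n-i}$ is defined on $D(w_n,r_i)$, where $i<n$. If $g_i$ omits $0$, put $r_{i+1}=r_i$. Otherwise its only zero is $\xi_i$, so $i\in I$, and we put $r_{i+1}=|\xi_i-w_n|$. In both cases $g_{i+1}$ exists on $D(w_n,r_{i+1})$.

In the second case $|g_i'(\xi_i)|=1/d_i$. The inequality $|zg'(z)/g(z)|\ge(1-|z|)/(1+|z|)$ for normalized univalent functions yields
$$|w_{n-i}|\le\frac{r_{i+1}}{d_i}\cdot\frac{r_i+r_{i+1}}{r_i-r_{i+1}}\le\frac{8R^2}{d_i(r_i-r_{i+1})}.$$
Summing the resulting bounds on $r_i-r_{i+1}$ gives $r_n\ge R$.
\end{proof}

\begin{lemma}\label{entry}
Let $(w_0,\dots,w_m)$ be an orbit with $|w_k|\ge|w_m|$ for $1\le k\le m$. If $R\ge4$ and $\nu_{m-1}(e^{2R}|w_m|)\le e^{-3R}$, then $D(w_{m-1},R)$ pulls back along $(w_0,\dots,w_{m-1})$.
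\end{lemma}

\begin{proof}
Apply Lemma \ref{shrink} with $n=m-1$. For $i\in I$ we have $|\xi_{i+1}|\le e^{2R}|w_m|$. Hence
$$\frac1{d_i|w_{n-i}|}=\frac{|\xi_{i+1}|}{d_{i+1}|w_{n-i}|}\le\frac{e^{2R}}{d_{i+1}},$$
and the sum is at most $e^{-R}\le1/(8R)$.
\end{proof}

Next we obtain expansion away from the singular value.

\begin{lemma}\label{mane}
Let $\lambda_0$ be summable. Then the Julia set of $f_{\lambda_0}$ is $\C$. Moreover, for every $\delta>0$ there are $C>0$ and $\gamma>1$ such that, for all $\lambda$ close enough to $\lambda_0$,
$$|Df_\lambda^n(w_0)|\ge\gamma^n/C$$
for every orbit of $f_\lambda$ with $|w_k|\ge\delta$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
Let $f=f_{\lambda_0}$. By Lemma \ref{shrink}, for each $\delta$ there is $R(\delta)>0$ such that $D(w_n,R(\delta))$ pulls back along every orbit with $|w_k|\ge\delta$ for $k\ge1$.

Exponential maps have no wandering or Baker domains \cite{EL}. An attracting or parabolic basin would contain $0$, and then $d_n$ would be bounded. Suppose that $B$ is the union of a cycle of Siegel disks. Then $0\notin B$, and $f^{n_k}\to\mathrm{id}$ locally uniformly on $B$ for some $n_k\to\infty$.

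If $\delta=\dist(0,B)>0$, choose $w\in B$ such that $D(w,R(\delta))$ meets $\partial B$. The inverse branches of $f^{n_k}$ along $B$ extend to this disk. By Koebe's and Vitali's theorems they converge to the identity on it. This is impossible, since the disk contains a repelling periodic point.

If $0\in\partial B$, take a cycle of invariant curves in $B$ passing very close to $0$. Lemma \ref{entry}, with $R=8$, applies to all orbits on these curves which end at a point closest to $0$. By \eqref{koebe}, $|Df^{n_k}|\ge2$ somewhere on the curves for every $k$. This is again impossible. So the Julia set is $\C$.

We claim that there is $N$ such that, for $\lambda$ near $\lambda_0$, every orbit of length $N$ with $|w_k|\ge\delta$ for $k\geq 1$ has $|Df_\lambda^k(w_0)|>2$ for some $k\le N$. Otherwise we take a limit of counterexamples, which satisfy $\delta\le|w_1|\le2$. This gives an infinite orbit of $f$ with $|w_k|\ge\delta$ and $|Df^k(w_0)|\le2$ for all $k\ge1$. By the one-quarter theorem, $f^k$ maps $D(w_0,R(\delta)/8)$ into $D(w_k,R(\delta))$ for all $k$. So $w_0$ is in the Fatou set, a contradiction. The estimate follows by cutting an orbit into pieces of length at most $N$.
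\end{proof}

Given $\delta_0>0$, a time $j\ge1$ is a \emph{return} of an orbit if $|w_j|<\delta_0$. It is a \emph{closest return} if, in addition, $|w_j|\le|w_k|$ for $1\le k<j$. The next lemma says that the closest returns control all the others. A related estimate for interval maps is in \cite{GS}.

\begin{lemma}\label{tree}
Suppose that $R\ge64$ and $\nu_n(e^{2R}\delta_0)\le e^{-3R}$. Let $(w_0,\dots,w_n)$ be an orbit. Put $P_j=|Df^j(w_0)|$, and let $\Theta$ be the sum of $1/P_j$ over all its returns.
\begin{itemize}
\item[(a)] If $|w_k|>|w_0|$ for $1\le k\le n$, then $\Theta\le1$.
\item[(b)] If $|w_k|\ge\delta$ for $1\le k\le n$, then $\Theta\le3/\delta$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $n$. Let $\Theta'$ be the sum over the closest returns only. The piece of orbit which starts at a closest return and stops just before the next one (or at time $n$) is shorter, and it satisfies the hypothesis of (a). Hence $\Theta\le2\Theta'$.

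At a closest return $j$, the disk $D(w_{j-1},R)$ pulls back by Lemma \ref{entry}. By \eqref{koebe}, the numbers $P_{j-1}$ are at least $1$ and grow by a factor at least $16$ from each closest return to the next. Since $P_j=|w_j|P_{j-1}$, this proves (b).

For (a) we have $P_j\ge|w_0|P_{j-1}$. So the closest returns with $|w_0|P_{j-1}\ge R/8$ contribute at most $16/R\le1/4$ to $\Theta'$. For any other closest return, the pullback of $D(w_{j-1},R/2)$ contains $0$, by the one-quarter theorem. Thus $|\xi_{j-1}-w_{j-1}|<R/2$, and the distortion theorem gives $d_{j-1}\le7P_{j-1}$. It follows that $|\xi_j|\le e^{R/2}|w_j|$ and $d_j\le7e^{R/2}P_j$. These returns contribute at most $7e^{R/2}\nu_n(e^{R/2}\delta_0)\le1/4$. Hence $\Theta'\le1/2$.
\end{proof}

Let $h(\lambda,\rho)$ be the supremum of all $s\ge0$ such that $\Hyp\cap D(\lambda,\rho)$ contains a disk of radius $s\rho$. Put
$$\M_r(\lambda)=\sum_{p\in\mathbb Z,\ 2^{-p}\le r}h(\lambda,2^{-p})^3 .$$
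The following is a version of the theorem on the Marcinkiewicz integral \cite[Chapter I]{St}.

\begin{lemma}\label{marc}
For all $\lambda_0$ and $r$, we have $\int_{D(\lambda_0,r)\setminus\Hyp}\M_r\le8\pi^2r^2$.
\end{lemma}

\begin{proof}
Let $\varphi(y)=\dist(y,\C\setminus\Hyp)$. For $\lambda\notin\Hyp$ we have $\varphi<\rho$ on $D(\lambda,\rho)$, and $h(\lambda,\rho)^3\le\rho^{-3}\int_{D(\lambda,\rho)}\varphi$. For $\rho\le r$, Fubini's theorem gives
$$\int_{D(\lambda_0,r)\setminus\Hyp}h(\cdot,\rho)^3\le\pi\int_{D(\lambda_0,2r)}\frac\varphi\rho\,\mathbf 1_{\{\varphi<\rho\}} .$$
The sum of the last integrand over dyadic $\rho$ is at most $2$.
\end{proof}

\section{Transversality and the phase-parameter relation}

We now pass from the dynamical plane to the parameter plane. By induction on $n$,
\begin{equation}\label{pder}
\frac{d}{dt}\Big|_{t=0}f^n_{\lambda e^t}(0)=\Delta_n\sum_{j=0}^{n-1}\frac1{\Delta_j}.
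\end{equation}
For summable $\lambda$ we put $S_\lambda=\sum_{j\ge0}1/\Delta_j$.

\subsection{Transversality}

The use of the transfer operator below follows \cite{Le,MS}. Lemma \ref{entry} lets us finish the argument without any assumption on the post-singular set.

\begin{proposition}\label{trans}
If $\lambda$ is summable, then $S_\lambda\ne0$.
\end{proposition}

\begin{proof}
Suppose that $S_\lambda=0$. Then also $\sum_j\xi_j/\Delta_j=S_\lambda=0$. Consider the locally integrable function
$$Q(z)=\sum_{j\ge0}\frac1{\Delta_j(z-\xi_j)}=\sum_{j\ge0}\frac{\phi_{\xi_j}(z)}{\Delta_j},\qquad \phi_y(z)=\frac1{z-y}+\frac{y-1}z-\frac y{z-1}.$$
Since $\phi_y(z)=y(y-1)/(z(z-1)(z-y))$, we have $\|\phi_y\|_{L^1(\C)}\le C(1+|y|\log(2+|y|))$. Moreover, for $j\geq2$,
$$\frac{|\xi_j|\log(2+|\xi_j|)}{d_j}\le\frac{C+|\xi_{j-1}|}{d_{j-1}}=\frac C{d_{j-1}}+\frac1{d_{j-2}}.$$
So the second series for $Q$ converges in $L^1(\C)$. For $y\neq0$ the quantity $r^{-1}\int_{D(0,r)}|z-y|^{-1}$ is at most $2\pi$ and tends to $0$ with $r$. By dominated convergence,
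\begin{equation}\label{pole}
\int_{D(0,r)}|Q(z)-1/z|=o(r)\qquad(r\to0).
\end{equation}

The operator $\mathcal L\phi(w)=w^{-2}\sum_{f(z)=w}\phi(z)$ does not increase $L^1$ norms. Let $\phi=\sum c_i/(z-y_i)$ be a finite sum with $\sum c_i=0$. The partial fraction expansion of $\coth$ gives
$$\mathcal L\phi(w)=\frac1{w^2}\sum_i\frac{c_if(y_i)}{w-f(y_i)}=\sum_i\frac{c_i}{f(y_i)}\Big(\frac1{w-f(y_i)}-\frac1w\Big).$$
Apply this to each $\phi_{\xi_j}$ and sum. The terms coming from the poles $0$ and $1$ cancel, and we get $\mathcal LQ=Q-S_\lambda/w=Q$. Thus equality holds almost everywhere in the triangle inequality for $\mathcal LQ$, which means that
\begin{equation}\label{align}
Q(z)=s(z)\,Q(f(z))f'(z)^2\quad\text{a.e., with } s(z)\ge0 .
\end{equation}

Assume first that $\inf_{j\ge1}|\xi_j|>0$. Then $Q$ is meromorphic near $0$, with a simple pole there, and holomorphic in a left half-plane. Far to the left, $s$ is holomorphic and real, hence constant. The constant is not $0$, because $\mathcal LQ\ne0$ near $0$. So $Q$ is $2\pi i$-periodic and not identically zero in a half-plane. This contradicts integrability.

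Otherwise there are infinitely many $m$ with $|\xi_m|=\min_{1\le j\le m}|\xi_j|$, and $\xi_m\to0$ along them. For large such $m$, Lemma \ref{entry} gives a univalent $g_m$ on $D(0,8)$ with $g_m(0)=0$ and $f^{m-1}(g_m(u))=\xi_{m-1}+u$. Along a subsequence, $\Delta_{m-1}g_m$ converges to a univalent map $g$. By \eqref{pole},
$$\psi_m:=\Delta_{m-1}(Q\circ g_m)(g_m')^2\longrightarrow\psi:=(g')^2/g$$
locally in $L^1$ on $D(0,8)\setminus\{0\}$. Iterating \eqref{align} shows that $\psi_m(u)$ is almost everywhere a non-negative multiple of $\Delta_{m-1}Q(w)w^2$, where $w=\xi_me^u$. Hence $\psi_m(u+2\pi i)\overline{\psi_m(u)}\ge0$ for almost every $u$ near $0$. In the limit, the holomorphic function $\psi(u+2\pi i)/\psi(u)$ is real near $0$. But it has a simple zero at $0$, a contradiction.
\end{proof}

\subsection{Distortion}

The next lemma says that multiplying the parameter by $e^t$ has nearly the same effect as moving the starting point by $tS_{\lambda_0}$. Put $\varepsilon=10^{-4}$.

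\begin{lemma}\label{sim}
Let $\lambda_0$ be summable and $S=S_{\lambda_0}$. Let $\Omega\supset D(0,1)$ be a simply connected domain, and let $\Omega'\subset\Omega$ be a bounded open set at distance at least $1/2$ from $\partial\Omega$. There are $c,\eta_0>0$ with the following property. Whenever $\sum_{j\ge n_0}1/d_j(\lambda_0)<\eta\le\eta_0$, there are $n_1>n_0$ and a neighborhood $U$ of $\lambda_0$ for which the statement below holds.

Let $\lambda\in U$, $n\ge n_1$ and $\sum_{j=n_0}^{n-1}1/d_j\le\eta$. Let $R>0$, and let $G$ be holomorphic on $\Omega$ with $G(0)=0$ and $f_\lambda^n(G(u))=\xi_n+Ru$. Put $\lambda(u)=\lambda e^{G(u)/S}$. Then
\begin{equation}\label{simeq}
|f^n_{\lambda(u)}(z)-\xi_n-Ru|<\varepsilon R\qquad\text{for }u\in\Omega',\ |z|\le cR/d_n .
\end{equation}
Moreover, $\lambda(u)$ is univalent on $\Omega'$ and satisfies there
$$|\lambda(u)/\lambda|\le2,\qquad|\lambda(u)-\lambda|\le CR/d_n,\qquad R/(Cd_n)\le|\lambda'(u)|\le CR/d_n,$$
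where $C$ depends only on $\lambda_0$, $\Omega$ and $\Omega'$.
\end{lemma}

\begin{proof}
Put $\sigma=R/d_n$. By \eqref{koebe}, $\sigma\le4/d_{n_1-1}$. So, once $n_0$ is given, we can make $\sigma$ as small as we like by the choice of $n_1$ and $U$. The last assertions then follow from Koebe's theorems applied to $G$.

For $j\le n$ the map $G_j=f_\lambda^j\circ G$ is univalent and $|G_j'(0)|=\sigma d_j$. Hence there is $A=A(\Omega,\Omega')$ such that $|G|\le A\sigma$ on $\Omega'$ and such that the following holds. If $\dist(v,\Omega')<\varepsilon$ and $|\tau|\le\sigma d_j/A$, then
\begin{equation}\label{move}
G_j(v)+\tau=G_j(v')\quad\text{for some }v'\text{ with }|v'-v|\le A|\tau|/(\sigma d_j).
\end{equation}

Let $u\in\Omega'$, $t=G(u)/S$ and $|z|\le c\sigma$. For $U$ small we have $|\sum_{j<n_0}1/\Delta_j-S|<\eta$. Taylor's formula and \eqref{pder} give
$$|f^{n_0}_{\lambda e^t}(z)-G_{n_0}(u)|\le\sigma d_{n_0}\big(c+A\eta/|S|+O(\sigma)\big),$$
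where the implied constant depends on $n_0$. If $c$, $\eta_0$ and $\sigma$ are small, then \eqref{move} gives $f^{n_0}_{\lambda e^t}(z)=G_{n_0}(v_{n_0})$ with $|v_{n_0}-u|<\varepsilon/2$.

Suppose that $f^j_{\lambda e^t}(z)=G_j(v_j)$, where $n_0\le j<n$ and $|v_j-u|<\varepsilon$. By \eqref{move},
$$f^{j+1}_{\lambda e^t}(z)=f_\lambda(G_j(v_j)+t)=G_{j+1}(v_{j+1}),\qquad|v_{j+1}-v_j|\le\frac{A^2}{|S|d_j}.$$
These increments add up to at most $A^2\eta_0/|S|$, which we may assume is less than $\varepsilon/2$. So the induction continues up to $j=n$, where $G_n(v_n)=\xi_n+Rv_n$.
\end{proof}

\subsection{Closest returns and hyperbolic disks}\label{setting}

Fix a summable $\lambda_0$, and put $S=S_{\lambda_0}$ and $\kappa=e^{-201}$. We apply Lemma \ref{sim} with
$$\Omega=D(0,1)\cup\{\re u<0\},\qquad\Omega'=D(0,\tfrac12)\cup D(-\tfrac3\kappa-2,\tfrac12).$$
The following constants are chosen in order.
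\begin{itemize}
\item $R_0\ge64$ satisfies $4e^{-R_0}<cR_0$, and $\eta=\min\{\eta_0,e^{-3R_0}\}$.
\item $n_0$ satisfies $\sum_{j\ge n_0}1/d_j(\lambda_0)<\eta/4$. Then $n_1$ and $U$ are given by Lemma \ref{sim}, with $U$ relatively compact in $\C\setminus\{0\}$.
\item $\delta_0$ satisfies $|\xi_j|>e^{2R_0}\delta_0$ for $1\le j\le n_1$ and $\lambda\in U$.
\end{itemize}
After shrinking $U$, Lemma \ref{mane} gives $C_0$ such that, for $\lambda\in U$,
\begin{equation}\label{C0}
\sum_{k=0}^n\frac1{|Df^k(w_0)|}\le C_0\quad\text{for every orbit without returns.}
\end{equation}

We call $\lambda\in U$ \emph{tame up to} $n$ if $\sum_{j=n_0}^n1/d_j\le\eta$. Then $\nu_n(e^{2R_0}\delta_0)\le e^{-3R_0}$. The parameter $\lambda_0$ is tame up to every time.

Suppose that $\lambda$ is tame up to $n-1$. Let $m_1<m_2<\cdots$ be the closest returns of the orbit $(\xi_0,\dots,\xi_n)$. All of them exceed $n_1$. Put
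$$a_k=1/d_{m_k},\qquad b_k=d_{m_k-1},\qquad q_k=a_kb_k^{1-\kappa},$$
so that $|\xi_{m_k}|=1/(a_kb_k)=1/(q_kb_k^\kappa)$. A radius $R\ge R_0$ is \emph{admissible} for $k$ if $D(\xi_{m_k-1},R)$ pulls back along the singular orbit. By Lemma \ref{entry}, $R_0$ is admissible. By \eqref{koebe},
\begin{equation}\label{geom}
b_k\ge\tfrac R4\,b_l\ge16\,b_l\qquad\text{if }l<k\text{ and }R\text{ is admissible for }k.
\end{equation}
Apply Lemma \ref{tree}(a) to the pieces of the singular orbit that start at closest returns. Their lengths are at most $n-1$. Together with \eqref{C0} this gives
\begin{align}
\sum_{j=m_k}^n\frac1{d_j}&\le2C_0\sum_{l\ge k}a_l,\label{block}\\
\nu_{m_k-1}(\delta)&\le2\sum\{a_l:\ l<k,\ |\xi_{m_l}|\le\delta\}\qquad(\delta<\delta_0).\label{nu}
\end{align}

\begin{lemma}\label{hole}
There are $c_1>0$ and $C_1\ge1$, depending only on $\lambda_0$, such that the following holds whenever $R$ is admissible for $k$.
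\begin{itemize}
\item[(a)] If $R\ge\frac\kappa3\log(1/a_k)$, then $s=R/b_k$ satisfies
\begin{equation}\label{porous}
h(\lambda,\rho)\ge c_1\quad\text{for }C_1s\le\rho\le2C_1s .
\end{equation}
\item[(b)] If $R>8b_k|S\log(\lambda_0/\lambda)|$, then $a_k\le C_1e^R/d_{m_k}(\lambda_0)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $m=m_k$. As $m$ is a closest return, the half-plane $\{\re w<\re\xi_{m-1}\}$ contains none of the singular values $\xi_0,\dots,\xi_{m-2}$ of $f^{m-1}$. So the inverse branch on $D(\xi_{m-1},R)$ extends to $\xi_{m-1}+R\Omega$, and Lemma \ref{sim} applies at time $m-1$.

(a) Let $u\in D(-\frac3\kappa-2,\frac12)$ and $|z|\le cR/b_k$. By \eqref{simeq},
$$|f^m_{\lambda(u)}(z)|\le2|\xi_m|e^{-3R/\kappa-R}\le2|\xi_m|a_ke^{-R}=\frac{2e^{-R}}{b_k}<\frac{cR}{2b_k}.$$
So $\lambda(u)\in\Hyp$. These parameters fill a disk of radius $s/C$ inside $D(\lambda,Cs)$.

(b) The set $G(D(0,\frac12))$ contains $D(0,R/(8b_k))$, so $\lambda_0=\lambda(u)$ for some $|u|<\frac12$. By \eqref{simeq}, $|\xi_m(\lambda_0)|\le2e^R|\xi_m|$. By \eqref{simeq} and Cauchy's estimate in $z$, $d_{m-1}(\lambda_0)\le b_k/c$. Multiplying these inequalities gives (b).
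\end{proof}

A number $s$ satisfying \eqref{porous} is called a \emph{porous scale} of $\lambda$. We say that $k$ is \emph{dominant} if $q_k\ge1$ and $q_k\ge q_l$ for all $l<k$. Put
$$R_k=\max\{R_0,\tfrac\kappa3\log(1/a_k)\}.$$

\begin{lemma}\label{dom}
Let $k$ be dominant and $b_k^{-\kappa/3}<\delta_0$. Then $R_k$ is admissible for $k$, and $R_k/b_k$ is a porous scale. Moreover, $R_k/b_k\le R_l/(16b_l)$ for all $l<k$.
\end{lemma}

\begin{proof}
By Lemma \ref{hole}(a) and \eqref{geom}, it suffices to prove admissibility. We may assume that $R=R_k>R_0$, so that $a_k=e^{-3R/\kappa}$. Since $q_k\ge1$, we have $1/a_k\le b_k$ and $|\xi_{m_k}|\le b_k^{-\kappa}$. Hence
$$\delta:=e^{2R}|\xi_{m_k}|\le b_k^{-\kappa/3}<\delta_0 .$$
Let $l<k$ and $|\xi_{m_l}|\le\delta$. Then $q_kb_k^\kappa\le e^{2R}q_lb_l^\kappa$. As $q_l\le q_k$, we obtain $b_k/b_l\le e^{2R/\kappa}$ and $a_l\le a_kb_k/b_l$. By \eqref{geom} and \eqref{nu},
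$$\nu_{m_k-1}(\delta)\le4a_ke^{2R/\kappa}=4e^{-R/\kappa}\le e^{-3R}.$$
Now Lemma \ref{entry} applies.
\end{proof}

\section{Summable dynamics are rare}

Summable parameters are not hyperbolic, since $d_n\to0$ on $\Hyp$. So Theorem \ref{thm1} follows from the next proposition, Lemma \ref{marc} and the Lebesgue density theorem.

\begin{proposition}\label{rare}
Let $\lambda$ be summable. Then $\M_1(\lambda)=\infty$, or else
$$\limsup_{r\to0}\dens(\Hyp,D(\lambda,r))>0 .$$
\end{proposition}

We use Section \ref{setting} with $\lambda_0=\lambda$, and constants may now depend on $\lambda$. If the sequence $q_k$ is unbounded, then there are infinitely many dominant indices, and $\M_1(\lambda)=\infty$ by Lemma \ref{dom}. So we assume from now on that $q_k$ is bounded. This includes the case of finitely many closest returns. Put
$$L_n=1+\max_{j\le n}\log d_j,\qquad\mu_n=\min\{\delta_0,|\xi_1|,\dots,|\xi_n|\}.$$
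Since $1/|\xi_{m_k}|=q_kb_k^\kappa$, we have
\begin{equation}\label{mu}
1/\mu_n\le Ce^{\kappa L_n}.
\end{equation}
Apply Lemma \ref{tree}(b) and \eqref{C0} to the orbit starting at a time where the maximum defining $L_i$ is attained. This gives
\begin{equation}\label{tail}
\sum_{j=i}^n\frac1{d_j}\le\frac{Ce^{-L_i}}{\mu_n}\qquad(i\le n).
\end{equation}
In the rest of this section Lemma \ref{sim} is used with $\Omega=D(0,1)$ and $\Omega'=D(0,\frac12)$. It applies for all large $n$. There are two cases.

\subsection{The ratio $|\xi_{n+1}|/L_n^{1/10}$ is unbounded}

Let $n$ be a large time at which this ratio is larger than at all earlier times. Put $X=|\xi_{n+1}|$, so that $X\ge L_n^{1/10}$. If $i<n$ and $|\xi_i-\xi_n|<20$, then $|\xi_{i+1}|\ge e^{-20}X$, and therefore $L_i\ge e^{-200}L_n$. By \eqref{mu} and \eqref{tail}, the sum in Lemma \ref{shrink} for $R=10$ is at most
$$C\exp\big((2\kappa-e^{-200})L_n\big),$$
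which tends to $0$. Thus $D(\xi_n,10)$ pulls back along the singular orbit.

Choose $u_0\in i\mathbb R$ with $|u_0|\le\pi/10$ and $\xi_{n+1}e^{10u_0}=X$. By \eqref{simeq}, for $|u-u_0|\le1/50$ and $|z|\le10c/d_n$,
\begin{equation}\label{right}
f^{n+1}_{\lambda(u)}(z)=Xe^{10(u-u_0)+\theta}\quad\text{with }|\theta|<1/500 .
\end{equation}
Put $\psi(u)=f^{n+1}_{\lambda(u)}(0)+\log\lambda(u)$, so that $f^{n+2}_{\lambda(u)}(0)=e^{\psi(u)}$. By Rouch\'e's theorem, the image of $D(u_0,1/100)$ under $\psi$ contains $D(X,X/20)$. By Cauchy's estimate, $|\psi'|\le CX$ on $D(u_0,1/100)$. Hence the set
$$E=\{u\in D(u_0,1/100):\ \psi(u)\in D(X,X/20),\ \cos\im\psi(u)\le-1/2\}$$
has measure at least $1/C$.

Let $u\in E$ and $|z|\le s:=c/(10Xd_n)$. By \eqref{right} and the Schwarz lemma,
$$|f^{n+1}_{\lambda(u)}(z)-f^{n+1}_{\lambda(u)}(0)|\le1/25 .$$
So $\re f^{n+2}_{\lambda(u)}(z)\le-e^{X/2}$. Since $\log d_n\le X^{10}$, we get
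$$|f^{n+3}_{\lambda(u)}(z)|\le2|\lambda|\exp(-e^{X/2})<s/2 .$$
Thus $\lambda(E)\subset\Hyp$, and $\Hyp$ has density at least $1/C$ in $D(\lambda,C/d_n)$. This holds for infinitely many $n$, which gives the second alternative of Proposition \ref{rare}.

\subsection{The ratio $|\xi_{n+1}|/L_n^{1/10}$ is bounded}

Since $|\xi_{k}|\ge|\lambda|e^{-|\xi_{k-1}|}$, we now have
\begin{equation}\label{slow}
1/\mu_n\le\exp(CL_n^{1/10}),\qquad L_{n+1}-L_n\le C+\tfrac1{10}\log L_n .
\end{equation}
Use \eqref{tail} first with $i=n$, and then on each range of times where $p\le L_i<p+1$. We obtain
\begin{equation}\label{tail2}
\log d_n\ge L_n-CL_n^{1/10},\qquad\sum_{i:\,L_i\ge Y}\frac1{d_i}\le Ce^{-Y/2}\quad(Y\ge0).
\end{equation}
For every large $\ell$ we shall find a hyperbolic disk at a scale close to $e^{-\ell}$.

\medskip\noindent\emph{Step 1: choice of a time.} Let $n$ maximize
$$\log|\xi_{n+1}|-\ell^{-1/5}|L_n-\ell|,$$
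and put $X=|\xi_{n+1}|$. The last index $i$ with $L_i\le\ell$ has $|\xi_{i+1}|>1$ and $\ell-L_i\le\log\ell$. So the maximum is at least $-1$. It follows that
\begin{equation}\label{choice}
|L_n-\ell|\le\ell^{1/4},\qquad e^{-1}\le X\le C\ell^{1/10},\qquad\log d_n=\ell+O(\ell^{1/4}).
\end{equation}

\medskip\noindent\emph{Step 2: passage to the large scale.} We claim that there are constants $X_0\geq 2$ and $\rho_0\in(0,1)$ such that $D(\xi_n,R)$ pulls back along the singular orbit, where $R=10$ if $X\ge X_0$ and $R=\rho_0$ if $X<X_0$.

Let $j$ be the first index with $L_j\ge L_n-\ell^{1/5}$. By \eqref{slow}, $L_{j+1}\le L_n-\ell^{1/5}+2\log\ell$, so $j+1<n$. By the choice of $n$, we have $|\xi_{k+1}|\le eX$ for $j\le k\le n$. Hence $|\xi_k|\ge|\lambda|e^{-eX}$ for $j+2\le k\le n$.

If $|\xi_i-\xi_n|<40$, then $|\xi_{i+1}|\ge e^{-40}X$, and so $L_i\ge X^{10}/C$. Consider Lemma \ref{shrink} for the orbit $(\xi_{j+1},\dots,\xi_n)$ and any radius at most $20$. By \eqref{tail2}, the sum in that lemma is at most $C\exp(eX-X^{10}/C)$. This is bounded, and it tends to $0$ as $X\to\infty$. So, for suitable $X_0$ and $\rho_0$, the disk $D(\xi_n,2R)$ pulls back to time $j+1$.

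The corresponding pullback of $D(\xi_n,R)$ has diameter at most
$$Cd_{j+1}/d_n\le\exp(-\ell^{1/5}+C\ell^{1/10}).$$
On the other hand, $D(\xi_{j+1},\mu_n/C)$ pulls back to time $0$ by Lemma \ref{shrink}, and its radius is at least $\exp(-C\ell^{1/10})$. The claim follows.

\medskip\noindent\emph{Step 3: a route to the far left.} Put $\tau=\ell^{-1/8}$. We claim that there are $w\in D(\xi_n,2R/5)$ and $N\geq1$ such that
\begin{equation}\label{route}
\re f^N_{\lambda e^t}(y)\le-4\ell\qquad\text{whenever }|y-w|\le\tau,\ |t|\le\tau .
\end{equation}

Fix a large constant $Z$. Put $z_0=-8\ell$, and let $z_{p+1}$ be a preimage of $z_p$ with $|\im z_{p+1}|\le\pi$. Stop at the first index $p_0$ with $|z_{p_0}|\le Z$. For $p<p_0$ we have $1\le|z_{p+1}|\le2\log|z_p|$, and so $4|z_{p+1}|^2\le|z_p|$. By backward induction,
$$\prod_{p=1}^{p_0}4|z_p|\le16|z_1|^2\le C(\log\ell)^2 .$$

Let $B=\{1\le|z|\le Z\}$. Every disk meets the Julia set, so its images under all sufficiently high iterates contain $B$; see \cite[Lemma 2.2]{Bak}. By periodicity and compactness, a single iterate $f^{k_0}$ works for all disks of radius $\rho_0/3$ centered in a given vertical strip.

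If $X<X_0$, then $\xi_n$ lies in a fixed vertical strip by \eqref{choice}, and we choose $w$ with $f^{k_0}(w)=z_{p_0}$. If $X\ge X_0$, then $f(D(\xi_n,4))\supset D(iX,1)$, and we choose $w$ with $f(w)\in D(iX,1)$ and $f^{k_0+1}(w)=z_{p_0}$. In both cases the points from $f(w)$ up to $z_{p_0}$ have bounded modulus, except that $|f(w)|$ is only bounded by $CX$. Let $N$ be the number of steps from $w$ to $z_0$.

For $|y-y_0|+|t|\le1$ we have
$$|f_{\lambda e^t}(y)-f(y_0)|\le2|f(y_0)|\,(|y-y_0|+|t|).$$
So each step multiplies the error by at most $4\max\{1,|f(y_0)|\}$. With $y$ and $t$ as in \eqref{route}, the error on arrival at $z_1$ is at most $C\tau\ell^{1/10}(\log\ell)^2<1/10$. One more step gives $|f^N_{\lambda e^t}(y)-z_0|\le\frac25|z_0|$, which proves \eqref{route}.

\medskip\noindent\emph{Step 4: the hyperbolic disk.} By \eqref{simeq} and Rouch\'e's theorem, there is $u_0$ with $|u_0|<\frac25+\varepsilon$ and $f^n_{\lambda(u_0)}(0)=w$. By Cauchy's estimates,
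$$|f^n_{\lambda(u)}(z)-w|\le\tau\qquad\text{for }|u-u_0|\le\tau/C,\ |z|\le s:=\tau/(Cd_n).$$
Also $|G(u)/S|\le C/d_n\le\tau$. Thus \eqref{route} and \eqref{choice} give
$$|f^{n+N+1}_{\lambda(u)}(z)|\le2|\lambda|e^{-4\ell}<s/2,$$
and these parameters $\lambda(u)$ are hyperbolic. Hence $h(\lambda,\rho)\ge\ell^{-1/8}/C$ for a dyadic number $\rho$ with $\log(1/\rho)=\ell+O(\ell^{1/4})$.

Take $\ell=p^2$ for large integers $p$. The resulting numbers $\rho$ are distinct, and $\sum p^{-3/4}=\infty$. So $\M_1(\lambda)=\infty$. This proves Proposition \ref{rare} and Theorem \ref{thm1}.

\section{Summability and hyperbolicity}

In this section we show that a parameter near a summable one is itself summable, unless it has many porous scales. Fix a summable $\lambda_0$ and the constants of Section \ref{setting}. For small $r$ put $\varrho=C_2r$, where $C_2\ge1$ is a constant such that
$$8|S\log(\lambda_0/\lambda)|<\varrho\qquad\text{for }\lambda\in D(\lambda_0,r).$$
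Let $N_r(\lambda)$ be the supremum of the cardinalities of sets of porous scales of $\lambda$ in $(0,\varrho]$, any two of which differ by a factor at least $2$. By \eqref{porous},
\begin{equation}\label{NM}
c_1^3N_r(\lambda)\le\M_{2C_1\varrho}(\lambda).
\end{equation}

\begin{proposition}\label{persist}
Let $K\ge1$ be an integer. If $r$ is small enough, then every $\lambda\in D(\lambda_0,r)$ with $N_r(\lambda)\le K$ is summable.
\end{proposition}

\begin{proof}
Suppose that such a $\lambda$ is tame up to $n-1$. We show that it is tame up to $n$, and the proposition then follows by induction. Below, $o(1)$ denotes quantities which tend to $0$ as $r\to0$, uniformly in $\lambda$, $n$ and the indices involved.

Consider the closest returns $m_k\le n$. Call $k$ \emph{early} if $\varrho b_k\le R_0$, and \emph{late} otherwise. Lemma \ref{hole}(b) with $R=R_0$ gives
\begin{equation}\label{early}
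a_k\le C/d_{m_k}(\lambda_0)\qquad\text{for early }k.
\end{equation}
For fixed $j\geq1$, the functions $d_j$ and $|\xi_j|$ are bounded above and away from $0$ on $U$. Therefore the times $m_k$ with $k$ late tend to infinity uniformly as $r\to0$, and
\begin{equation}\label{late}
1/d_{m_k}(\lambda_0)=o(1)\qquad\text{for late }k.
\end{equation}
Let $\Sigma_k$ be the sum of $a_l$ over the late indices $l\le k$.

\medskip\noindent\emph{Step 1. There is a set $F$ of at most $K$ late indices such that, for all $k$,}
\begin{equation}\label{step1}
\Sigma_k\le o(1)+2\sum_{l\in F,\ l\le k}a_l .
\end{equation}
Each $q_k$ is at most $1$, or at most $q_l$ for some dominant $l\le k$. So
$$a_k\le b_k^{\kappa-1}+\sum_{l\le k\text{ dominant}}a_l(b_l/b_k)^{1-\kappa}.$$
Summing over the late indices and using \eqref{geom}, we get
$$\Sigma_k\le2\varrho^{1-\kappa}+2\sum_{l\le k\text{ dominant}}a_l\min\{1,\varrho b_l\}^{1-\kappa}.$$
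By \eqref{early} and dominated convergence, the early $l$ contribute $o(1)$.

For small $r$, Lemma \ref{dom} applies to every late dominant $l$. Let $F$ consist of those with $R_l\le\varrho b_l$. They give porous scales $R_l/b_l\le\varrho$ with ratios at least $16$, so $F$ has at most $K$ elements.

For the remaining late dominant $l$ we have $R_l=\frac\kappa3\log(1/a_l)>\varrho b_l$, and thus $a_l\le e^{-\varrho b_l}$. Lemma \ref{hole}(b) with $R=R_l$, together with \eqref{late}, gives $a_l^2\le C/d_{m_l}(\lambda_0)=o(1)$. Hence $a_l\le o(1)e^{-\varrho b_l/2}$. By \eqref{geom} these terms add up to $o(1)$. This proves \eqref{step1}.

\medskip\noindent\emph{Step 2. For every $\beta>0$ there is $\beta'>0$ such that, for small $r$, every late $k$ with $\Sigma_{k-1}\le\beta'$ has $a_k\le\beta$.}

Put
$$T_0=\max\{R_0,\log(1/\beta)\},\qquad T=2^KT_0,\qquad\beta'=e^{-3T}/4 .$$
Suppose that $k$ is late, $\Sigma_{k-1}\le\beta'$ and $a_k>\beta$. Then
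$$\delta:=e^{2T}|\xi_{m_k}|=\frac{e^{2T}}{a_kb_k}\le\frac{e^{2T}\varrho}\beta=o(1).$$
So the times $j\ge1$ with $|\xi_j|\le\delta$ tend to infinity as $r\to0$. By \eqref{nu} and \eqref{early},
$$\nu_{m_k-1}(\delta)\le2\beta'+o(1)\le e^{-3T}.$$
Thus $T$ is admissible for $k$, by Lemma \ref{entry}.

If $T\ge\varrho b_k$, then Lemma \ref{hole}(b) and \eqref{late} give $a_k=o(1)$, which contradicts $a_k>\beta$. So $T<\varrho b_k$. By Lemma \ref{hole}(a), the $K+1$ numbers $2^pT_0/b_k$, for $0\le p\le K$, are porous scales in $(0,\varrho]$. This contradicts $N_r(\lambda)\le K$.

\medskip\noindent\emph{Step 3. Conclusion.} Go through the elements $k$ of $F$ in increasing order. If $a_l=o(1)$ for the preceding elements, then $\Sigma_{k-1}=o(1)$ by Step 1, and $a_k=o(1)$ by Step 2. After at most $K$ repetitions, we find that the sum of $a_k$ over all late $k$ is $o(1)$.

By \eqref{early}, we can fix $J>n_0$, depending only on $\lambda_0$, such that the sum of $2C_0a_k$ over the early $k$ with $m_k\ge J$ is less than $\eta/4$. Let $m$ be the first closest return in $[J,n]$, or $m=n+1$ if there is none. By \eqref{block},
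$$\sum_{j=m}^n\frac1{d_j}\le\frac\eta4+o(1).$$
For $1\le j<m$ we have $|\xi_j|\ge\min\{\delta_0,|\xi_1|,\dots,|\xi_{J-1}|\}$, and the right side is bounded away from $0$ on $U$. So Lemma \ref{mane} gives $1/d_j\le C\gamma^{-j}$ for $j<m$, uniformly in $\lambda$ near $\lambda_0$. By dominated convergence,
$$\sum_{j=n_0}^{m-1}\frac1{d_j}\le\sum_{j\ge n_0}\frac1{d_j(\lambda_0)}+o(1)\le\frac\eta4+o(1).$$
Hence $\lambda$ is tame up to $n$ if $r$ is small enough, independently of $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Fix $K$, and let $r$ be small. By Proposition \ref{persist} and Theorem \ref{thm1}, almost every $\lambda\in D(\lambda_0,r)$ has $N_r(\lambda)>K$. By \eqref{NM} and Lemma \ref{marc},
$$c_1^3K\meas\big(D(\lambda_0,r)\setminus\Hyp\big)\le\int_{D(\lambda_0,2C_1\varrho)\setminus\Hyp}\M_{2C_1\varrho}\le32\pi^2C_1^2C_2^2\,r^2 .$$
The constants $c_1$, $C_1$ and $C_2$ do not depend on $K$, and $K$ is arbitrary. So the complement of $\Hyp$ has density zero at $\lambda_0$.
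\end{proof}

\end{document}
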